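# The Communication Complexity of the Distributed Constraint Satisfaction Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several agents, each holding constraints from a fixed finite language $\Gamma$, wish to know whether all their constraints can be satisfied together. We determine how many bits they must exchange as a function of the number $n$ of variables they share. Unless $\Gamma$ is trivial, there are exactly three possibilities. The answer is $\tilde\Theta(n)$ if $\Gamma$ has bounded width, $\tilde\Theta(n^2)$ if it has a Siggers polymorphism but not bounded width, and $2^{\Theta(n)}$ otherwise. The upper bounds are deterministic and hold on every network. The lower bounds hold for two randomised agents. Thus the border between the tractable and the NP-complete CSPs is, unconditionally, the border between at most near-quadratic and exponential communication. We also derive a dichotomy in the CONGEST model.

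## 1 Introduction

In a Constraint Satisfaction Problem (CSP) one must give values to variables so that each of a list of local conditions holds. Suppose that the conditions are drawn from a fixed finite language $\Gamma$. Bulatov [12] and Zhuk [24] proved that the problem is in P if $\Gamma$ has a Siggers polymorphism, and NP-complete otherwise. Within the tractable class, local consistency checking solves exactly the languages that cannot simulate linear equations [3]. These are said to have bounded width.

In the Distributed CSP (DCSP) of Yokoo et al. [23], the constraints are spread among the agents of a network. Butti and Dalmau [14] began its classification by constraint language. They showed that on anonymous deterministic networks the problem is solvable exactly when $\Gamma$ has symmetric polymorphisms of all arities. Their obstruction is symmetry. It disappears once agents have names, because one agent can then collect the whole instance. What remains is the basic question of distributed solving: how much must be communicated? An agent's local problem can be far larger than its interface with the others, so the natural parameter is the number $n$ of shared variables. Polynomial-time algorithms do not by themselves answer the question, since they read the whole instance, which may be exponential in $n$.

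We answer it for every finite language. Bounded width languages need $n$ bits and the other tractable languages need $n^2$ bits, up to logarithmic factors. All remaining languages need exponentially many. In particular, no exponent other than 1 and 2 occurs, however large the domain. We use neither the CSP dichotomy theorem nor any complexity assumption. As usual in communication complexity, local computation is not restricted.

Polynomial protocols for two classes follow from earlier work. If $\Gamma$ has few subpowers, an agent can send a compact representation of all its solutions [13, 8], of size polynomial in $n$ with an exponent depending on $\Gamma$. If $\Gamma$ has bounded width, the agents can simulate a consistency algorithm on pairs of variables, using $\tilde O(n^2)$ bits. Lower bounds are known for particular problems, such as matrix singularity [22] and distributed 3-colouring [15]. One-pass streaming complexity, which is a non-interactive measure, was recently characterised for all languages [20, 11]. To our knowledge, no classification of interactive communication was known.

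Our main protocol is a cutting-plane method. The agents maintain a public invariant relation containing all solutions, and test one of its *stable* tuples. An agent that rejects the tuple supplies a smaller relation. Stable elements come from the work of Brady [10] and Zhuk [25], and we prove the properties of the variant that we need. The new ingredient is a structure theorem. Invariant relations can be doubly exponentially many, yet each can be enlarged, without changing its stable tuples, to one with a short description. Moreover, the descriptions along an entire decreasing chain take only $O(n^2\log n)$ bits in total. The proof extends the fork signatures of [13, 8] to algebras that do not have few subpowers.

For bounded width we search instead for a linear order that certifies local consistency. This combines weak Prague instances [4] and Kozik's theorem [19] with the centroid argument of Kahn and Linial [17]. Cutting planes have been used in a similar spirit for the communication complexity of matching [9].

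Section 2 fixes the model and lists the algebraic facts that we quote. Section 3 proves the structure theorem. Section 4 states the classification and proves the lower bounds (Section 4.1), the two upper bounds (Sections 4.2 and 4.3) and the CONGEST dichotomy (Section 4.4). The basic properties of stable elements are proved in the Appendix.

## 2 Preliminaries

**Constraint Satisfaction Problems.** A *constraint language* $\Gamma$ is a finite set of nonempty relations on a finite domain $D$. An instance of $\mathrm{CSP}(\Gamma)$ is a set of constraints, each applying a relation of $\Gamma$ to a tuple of variables. A *solution* is an assignment that satisfies them all. Constants hidden in asymptotic notation depend only on $\Gamma$.

**The Distributed Model.** The agents are the nodes of a fixed connected network, known to all of them. There is a public list of $n$ *shared* variables. Agent $j$ holds an instance of $\mathrm{CSP}(\Gamma)$ on the shared variables and on any number of *private* variables, which occur nowhere else. All agents must learn whether the union of their instances has a solution. We call this problem $\mathrm{DCSP}(\Gamma)$. Every distribution of the constraints of an instance among agents has this form.

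The *cost* of a protocol is the worst-case number of bits sent through a single channel. Randomised protocols may use public coins and err with probability $1/3$.

Let $R_j\subseteq D^n$ be the set of assignments to the shared variables that extend to a solution of agent $j$'s instance. The task is to decide whether $\bigcap_jR_j$ is nonempty. Given a tuple in this intersection, each agent can fill in its private variables alone.

**Polymorphisms.** An operation on $D$ is a *polymorphism* of $\Gamma$ if, applied coordinatewise, it preserves every relation of $\Gamma$. It then preserves every $R_j$. A *Siggers* operation satisfies $s(a,r,e,a)=s(r,a,r,e)$. Every language of bounded width has a Siggers polymorphism. We call $\Gamma$ *trivial* if it has a constant polymorphism, in which case every instance is satisfiable.

A relation is *pp-definable* from $\Gamma$ if it can be defined from $\Gamma$ and equality by conjunction and existential quantification. We say that $\Gamma$ *pp-constructs* $\Delta$ if $\Delta$ is homomorphically equivalent to a language on some $D^k$ whose relations, read as relations on $D$, are pp-definable from $\Gamma$.

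**Theorem 2.1** (see [3, 5, 7]). *If $\Gamma$ has no Siggers polymorphism, then it pp-constructs 3-SAT. If $\Gamma$ does not have bounded width, then it pp-constructs the language of three-variable linear equations over $\mathbb F_p$ for some prime $p$.*

For upper bounds we may replace $\Gamma$ by its *core*, its restriction to a minimal image of a unary polymorphism. This preserves satisfiability, bounded width and the existence of a Siggers polymorphism. In a core the latter can be taken *idempotent*, that is, with $s(x,x,x,x)=x$ (see [5]).

**Algebras and Absorption.** All algebras are finite and idempotent. We write $B\le A$ for a nonempty subuniverse, which we also regard as an algebra, and $\mathrm{Sg}(X)$ for the subuniverse generated by $X$. We write $R\le_{sd}\prod_i A_i$ if $R\le\prod_i A_i$ projects onto every factor. An algebra is *Taylor* if it has a Siggers term operation. It is *minimal Taylor* if, in addition, no proper subclone of its term operations contains a Siggers operation.

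In this paper $B\le A$ is *absorbing* if some ternary term operation takes a value in $B$ whenever at least two of its arguments are in $B$. Absorption is preserved by images and preimages under surjective homomorphisms. If $B$ is absorbing in $A$ and meets $C\le A$, then $B\cap C$ is absorbing in $C$. An algebra is *absorption-free* if it has no proper absorbing subuniverse. This property passes to quotients and, by idempotence, to products.

**Theorem 2.2** ([1]; part (c) is due to Zhuk [24]).

*(a) Every Taylor algebra has a minimal Taylor term reduct. Subalgebras, quotients and finite powers of minimal Taylor algebras are minimal Taylor.*

*(b) In a minimal Taylor algebra, a single ternary term operation witnesses the absorption of all absorbing subuniverses.*

*(c) Let $A,B$ belong to a Taylor variety, let $B$ be absorption-free, and let $R\le_{sd}A\times B$. Then the left centre $\{a : \{a\}\times B\subseteq R\}$ is empty or absorbing in $A$.*

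## 3 Stable Solutions

Fix a minimal Taylor algebra $D$. Every algebra in this section is a quotient of a subalgebra of a finite power of $D$.

An algebra is *elementary* if it is simple, is absorption-free and has at least two elements. A *step* of $B$ is a subuniverse of one of two kinds:

- an *absorbing step* is a proper absorbing subuniverse of $B$;
- a *block step* is a class of a congruence $\theta$ of $B$ such that $B/\theta$ is elementary.

A subuniverse of $A$ is *stable* if it can be reached from $A$ by a possibly empty sequence of steps. An element $a$ is stable if $\{a\}$ is. We write $\mathrm{st}(A)$ for the set of stable elements.

**Example 3.1.** For $(\mathbb F_p;x-y+z)$ and for the Boolean majority algebra, every tuple of every invariant relation is stable. For $(\{0,1\};\wedge)$ the invariant relations are the Horn relations. There are doubly exponentially many of them, but each has just one stable tuple, its least one.

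A relation $R\subseteq P\times Q$ has a *fork* if it contains pairs $(p,q)$ and $(p,q')$ with $q\ne q'$. The next three statements are proved in the Appendix. The first two are variants of results in [10, 25], and the third is a special case of [6].

**Lemma 3.2.** *Let $Q$ be elementary and let $R\le_{sd}P\times Q$ have a fork. Then $\{p\}\times Q\subseteq R$ for every $p\in\mathrm{st}(P)$.*

**Proposition 3.3.**

*(a) Every stable subuniverse contains a stable element. Preimages of stable subuniverses under surjective homomorphisms are stable.*

*(b) If $F$ and $F'$ are stable in $A$ and intersect, then $F\cap F'$ is stable in $F$, and hence in $A$.*

*(c) A surjective homomorphism $A\to A'$ maps $\mathrm{st}(A)$ onto $\mathrm{st}(A')$.*

*(d) If $R\le_{sd}\prod_iA_i$, then $\mathrm{st}(R)=R\cap\prod_i\mathrm{st}(A_i)$.*

*(e) Let $F_1,\dots,F_k$ be stable in $A$ with a common element. An absorbing subuniverse of $A$ that meets every $F_i$ also meets $\bigcap_iF_i$.*

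**Lemma 3.4.** *If $Q$ is elementary, there are at most $|Q|^{|Q|}\,|Y|$ surjective homomorphisms from an algebra $Y$ onto $Q$.*

Now fix an algebra $E$ and let $R\le E^n$. Write $A_i$ for the projection of $R$ onto coordinate $i$. Write $R_{\le i}$ and $R_{<i}$ for its projections onto the first $i$ and the first $i-1$ coordinates. The *summary* of $R$ is
$$\sigma(R)=(A_1,\dots,A_n,\mathrm{st}(R)).$$
The *signature* of $R$ consists of the following entries:

- all $(l,i,a,b)$ with $l\le i$ such that some $r\in R$ has $r_l=a$ and $r_i=b$;
- all $(i,B,\theta)$, with $B\le E$ and $B/\theta$ elementary, such that two tuples of $R$ agree on the first $i-1$ coordinates and have their $i$th coordinates in different $\theta$-classes of $B$.

There are $O(n^2)$ possible entries, and the signature can only shrink when $R$ shrinks.

**Theorem 3.5.** *Fix $E$.*

*(a) If $R'\le R\le E^n$ have the same signature, then $\sigma(R')=\sigma(R)$.*

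*(b) As $R^1\supseteq\dots\supseteq R^T$ ranges over all chains of subuniverses of $E^n$, the sequence $(\sigma(R^1),\dots,\sigma(R^T))$ takes at most $2^{O(n^2\log(T+1))}$ values.*

*Proof.* For $B$ stable in $A_i$, let $R_B=\{r\in R_{\le i}:r_i\in B\}$, a stable subuniverse of $R_{\le i}$. Let $P_B$ be its projection onto the first $i-1$ coordinates, and put
$$Z(R,i,B)=P_B\cap\mathrm{st}(R_{<i}).$$
Then $Z(R,i,A_i)=\mathrm{st}(R_{<i})$. By Proposition 3.3(d),
$$\mathrm{st}(R_{\le i})=\{(p,a): a\in\mathrm{st}(A_i),\ p\in Z(R,i,\{a\})\}.\tag{1}$$

Every $p\in Z(R,i,B)$ is stable in $P_B$. Indeed, the tuples of $R_B$ with prefix $p$ form a stable subuniverse of $R_B$ by Proposition 3.3(a,b). One of them is therefore stable in $R_B$, and Proposition 3.3(c) applies.

Let $C$ be a step of $B$. We describe $Z(R,i,C)$ in terms of $Z(R,i,B)$.

1. *$C$ is absorbing.* Then $Z(R,i,C)$ consists of those $p\in Z(R,i,B)$ such that, for each $l<i$, the signature contains $(l,i,p_l,c)$ for some $c\in C$. Necessity is clear. For sufficiency, note that each $p_l$ is stable in $A_l$. So the sets $\{r\in R_B:r_l=p_l\}$ are stable in $R_B$, and they have a common element. Each of them meets the absorbing subuniverse $R_C$ of $R_B$. Now apply Proposition 3.3(e).

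2. *$C$ is a class of $\theta$, and $(i,B,\theta)$ is in the signature.* The image of $R_B$ in $P_B\times B/\theta$ is subdirect and has a fork. Lemma 3.2 gives $Z(R,i,C)=Z(R,i,B)$.

3. *$C$ is a class of $\theta$, and $(i,B,\theta)$ is not in the signature.* The same image is now the graph of a homomorphism $h_R:P_B\to B/\theta$, and $Z(R,i,C)$ consists of the $p\in Z(R,i,B)$ with $h_R(p)=C$.

In case 3, $h_R$ maps $Z(R,i,B)$ onto $B/\theta$. This is because every class contains a stable element of $A_i$, which lifts to a stable tuple of $R_{\le i}$.

For (a), the signature determines the sets $A_i$, and in case 3 the map $h_{R'}$ is a restriction of $h_R$. By induction on $i$ and along the steps, $R$ and $R'$ have the same sets $Z$. By (1) they have the same stable tuples.

For (b), we reconstruct the sequence of summaries from a short record. First record, for each possible entry, how many of the relations $R^t$ have it in their signature. This takes $O(n^2\log(T+1))$ bits. It determines all the signatures, and hence all the projections $A_i^t$.

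Next go through $i=1,\dots,n$, and for each $i$ go through the subuniverses $B\le E$ in order of decreasing size. We ensure that, when $B$ is reached, $Z(R^t,i,B)$ is known for every $t$ such that $B$ is stable in $A_i^t$. If $B=A^t_i$, this follows from (1) for the preceding coordinate. Otherwise $B$ is a step of a larger stable subuniverse. So it suffices to pass from each $B$ to all its steps.

Cases 1 and 2 need nothing further. For case 3, fix $\theta$. Let $\mathcal T$ be the set of $t$ for which $B$ is stable in $A^t_i$ and $(i,B,\theta)$ is not in the signature of $R^t$. Suppose that $\mathcal T$ is nonempty, and let $\tau$ be its least element. All the maps $h_{R^t}$ with $t\in\mathcal T$ are restrictions of the single homomorphism $h_{R^\tau}$. The algebra
$$Y=\mathrm{Sg}\Big(\bigcup_{t\in\mathcal T}Z(R^t,i,B)\Big)\le E^{i-1}$$
is already known, and it lies in the domain of $h_{R^\tau}$. Record the restriction of $h_{R^\tau}$ to $Y$. This settles case 3 for all $t\in\mathcal T$ at once. The restriction is surjective, so by Lemma 3.4 it takes $O(n)$ bits. There are $O(n)$ triples $(i,B,\theta)$, so these records take $O(n^2)$ bits in total. ∎

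A summary does not tell us where the non-stable tuples lie, so it cannot serve as an outer bound on the solutions. We now show that a relation which is *maximal* for its summary is determined by the summary of an auxiliary relation.

Let $K$ be the set of all maps $D\to D$. To $r\in D^n$ associate two tuples $r^e,r^c\in(D^K)^n$, defined by
$$r^e_i(f)=f(r_i),\qquad r^c_i(f)=r_i\qquad(f\in K).$$
For $U\le D^n$ let
$$\widehat U=\mathrm{Sg}\{r^e,r^c:r\in U\}\le (D^K)^n.$$
The map $U\mapsto\widehat U$ is monotone, and the algebra $D^K$ does not depend on $n$.

Let $A_1,\dots,A_n$ be the projections of $U$, and let $K_i=\{f\in K:f(A_i)\subseteq\mathrm{st}(A_i)\}$. Let $\overline U$ be the projection of $\widehat U$ onto the coordinates $(i,f)$ with $f\in K_i$. For $r\in\prod_iA_i$, let $\bar r$ be the corresponding projection of $r^e$. Define
$$H(U)=\Big\{r\in\prod_iA_i:\bar r\in\overline U\Big\}.$$
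Clearly $U\subseteq H(U)$.

**Lemma 3.6.** *The set $H(U)$ is determined by $\sigma(\widehat U)$. If $r\in H(U)$, then $\mathrm{Sg}(U\cup\{r\})$ has the same summary as $U$.*

*Proof.* The projection of $\widehat U$ onto the coordinates $(i,\mathrm{id})$ is $U$. So $\sigma(\widehat U)$ determines the sets $A_i$ and $K_i$. By Proposition 3.3(c) it also determines $\mathrm{st}(\overline U)$. Because of the generators $r^c$, the relation $\overline U$ projects onto $A_i$ at each coordinate $(i,f)$. All entries of $\bar r$ are stable. So, by Proposition 3.3(d), $\bar r\in\overline U$ if and only if $\bar r\in\mathrm{st}(\overline U)$. This proves the first claim.

Let $r\in H(U)$ and $U'=\mathrm{Sg}(U\cup\{r\})$. Both $U$ and $U'$ are subdirect in $\prod_iA_i$. By Proposition 3.3(d) it suffices to show that $\mathrm{st}(U')\subseteq U$.

Consider tuples $q=(q_1,\dots,q_n)$ of maps $q_i:A_i\to A_i$, acting coordinatewise on $\prod_iA_i$. Let $\Phi\le\prod_iA_i^{A_i}$ be generated by the identity and by the constant maps with a value in $U$. Every $q\in\Phi$ maps $U$ into $U$. Evaluation at $r$ is a homomorphism from $\Phi$ onto $U'$. For each $a\in A_i$, the map $q\mapsto q_i(a)$ is a homomorphism from $\Phi$ onto $A_i$.

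Take $u\in\mathrm{st}(U')$. By Proposition 3.3(c), $u=q(r)$ for some $q\in\mathrm{st}(\Phi)$, and every value of every $q_i$ is stable. Hence $q_i$ extends to some $f_i\in K_i$. Project $\overline U$ onto the coordinates $(1,f_1),\dots,(n,f_n)$. The generators are sent to the tuples $q(s)$ and $s$ with $s\in U$, all of which lie in $U$. So the whole projection lies in $U$. It contains the image of $\bar r$, which is $q(r)=u$. ∎

Call a chain $D^n=U_0\supseteq U_1\supseteq\dots\supseteq U_T$ of subuniverses *admissible* if $U_t=U_{t-1}\cap H(U_t)$ for all $t\ge1$. We can now state the structure theorem.

**Theorem 3.7.**

*(a) For all $V\le W\le D^n$ there is $U$ with $V\le U\le W$, $\sigma(U)=\sigma(V)$ and $U=W\cap H(U)$.*

*(b) There are at most $2^{O(n^2\log(T+1))}$ admissible chains of length $T$.*

*Proof.* For (a), take $U$ maximal among the subuniverses between $V$ and $W$ with summary $\sigma(V)$. By Lemma 3.6 and maximality, every $r\in W\cap H(U)$ lies in $U$. The reverse inclusion is clear.

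For (b), Lemma 3.6 shows that $U_t$ is determined by $U_{t-1}$ and $\sigma(\widehat U_t)$. Apply Theorem 3.5(b), with $E=D^K$, to the chain $\widehat U_1\supseteq\dots\supseteq\widehat U_T$. ∎

## 4 The Complexity of DCSP

The following classification is the main result of the paper.

**Theorem 4.1.** *Let $\Gamma$ be a finite nontrivial constraint language. The cost of $\mathrm{DCSP}(\Gamma)$ with $n$ shared variables is as follows.*

1. *If $\Gamma$ has bounded width, it is $\Omega(n)$ and $O(n\log^2n)$.*
2. *If $\Gamma$ has a Siggers polymorphism but not bounded width, it is $\Omega(n^2)$ and $O(n^2\log n)$.*
3. *If $\Gamma$ has no Siggers polymorphism, it is $2^{\Theta(n)}$.*

*The upper bounds are attained by deterministic protocols on every connected network, with constants independent of the network. The lower bounds hold for randomised protocols on the network with two agents.*

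The upper bound in case 3 is immediate: intersect the relations $R_j$ along a spanning tree, sending $|D|^n$ bits per channel.

The other two protocols proceed in *iterations*. In each iteration every agent decides whether to object. If any agent does, one objector broadcasts a message. On a rooted spanning tree, each agent tells its parent whether its subtree contains an objector, and the root then routes a token to one of them. So an iteration costs $O(1)$ bits per channel, plus the length of the message.

### 4.1 Lower Bounds

Write $c_\Gamma(n)$ for the randomised cost with two agents, Alice and Bob. We use two known bounds. Deciding whether two subsets of an $m$-element set intersect takes $\Omega(m)$ bits [18]. Deciding whether the sum of two $m\times m$ matrices over $\mathbb F_p$, one held by each agent, is singular takes $\Omega(m^2)$ bits [22].

**Lemma 4.2.** *If $\Gamma$ pp-constructs $\Delta$, then $c_\Delta(n)\le c_\Gamma(kn)+O(n\log n)$ for some constant $k$.*

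*Proof.* Homomorphic equivalence does not affect satisfiability. Each agent replaces every variable by $k$ variables, and every constraint by its pp-definition with fresh private variables. This may introduce equality constraints. Each agent announces the partition of the shared variables forced by its equalities, using $O(n\log n)$ bits. Both identify the shared variables according to the join of the two partitions. The remaining equalities involve private variables and are removed by substitution. ∎

*Proof of the lower bounds in Theorem 4.1.* For case 1, let $\rho$ be the largest arity in $\Gamma$. Take $\rho|D|$ variables and impose every relation on every tuple of distinct variables. A solution would give the same value to $\rho$ variables, and this value would be a constant polymorphism. So there is no solution. Let $J$ be a minimal unsatisfiable subinstance. It has at least two constraints, since a single constraint on distinct variables is satisfiable. Split it into nonempty parts $J_A$ and $J_B$.

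Now take $m=\Omega(n)$ disjoint copies of the variables of $J$. Alice imposes $J_A$ on the copies indexed by her subset of $\{1,\dots,m\}$, and Bob imposes $J_B$ on those indexed by his. The result is unsatisfiable exactly when the subsets intersect.

For case 2, by Theorem 2.1 and Lemma 4.2 it suffices to treat linear equations over $\mathbb F_p$. Long equations can be written using private variables. Given matrices $M_A$ and $M_B$, the agents share variables $x,y\in\mathbb F_p^m$ and draw a public random vector $b$. Alice imposes $y=M_Ax$ and Bob imposes $y=b-M_Bx$. If $M_A+M_B$ is nonsingular, the system is always solvable. Otherwise it is solvable with probability at most $1/2$. A constant number of repetitions decides singularity, so the cost is $\Omega(n^2)$.

For case 3, it suffices in the same way to treat 3-SAT. An agent can make its relation $R_j$ equal to any subset of $\{0,1\}^n$. It uses one clause for each excluded point, split into 3-clauses with private variables. So the agents must decide set intersection on a set of size $2^n$. ∎

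### 4.2 Languages with a Siggers Polymorphism

**Theorem 4.3.** *If $\Gamma$ has a Siggers polymorphism, then $\mathrm{DCSP}(\Gamma)$ has a deterministic protocol with $O(n^2)$ iterations and cost $O(n^2\log n)$. The protocol finds a solution when one exists.*

*Proof.* Pass to the core, and regard $D$ as a minimal Taylor reduct of its algebra of idempotent polymorphisms. Every nonempty $R_j$ is a subuniverse of $D^n$. The agents build a public admissible chain, starting from $U_0=D^n$, whose members all contain $\bigcap_jR_j$. Iteration $t$ runs as follows.

1. Let $a$ be the lexicographically least stable element of $U_{t-1}$. Agent $j$ objects if $a\notin R_j$. If nobody objects, output $a$.
2. The chosen objector $j$ computes $V=U_{t-1}\cap R_j$. If $V$ is empty, it announces that there is no solution.
3. Otherwise it applies Theorem 3.7(a) to $V\le U_{t-1}$, and announces the resulting relation as $U_t$.

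Since $U_t\supseteq V\supseteq\bigcap_jR_j$, any answer given is correct.

In step 3 we have $a\in\mathrm{st}(U_{t-1})$, whereas $\mathrm{st}(U_t)=\mathrm{st}(V)\subseteq R_j$ does not contain $a$. By Theorem 3.5(a), the signature of $U_t$ is strictly smaller than that of $U_{t-1}$. So step 3 is executed at most $T=O(n^2)$ times, where $T$ is the number of possible signature entries.

It remains to encode the announcements. Let $w_t$ be the number of admissible chains of length $T$ that begin with $U_0,\dots,U_t$. We have $w_t\ge1$, because $U\subseteq H(U)$ allows the last member to be repeated. The values of $w_t$ for the possible choices of $U_t$ sum to $w_{t-1}$. By Kraft's inequality there is a prefix code, depending only on public information, in which $U_t$ has length $\lceil\log_2(w_{t-1}/w_t)\rceil$. These lengths telescope. By Theorem 3.7(b), their sum is at most
$$T+\log_2w_0=O(n^2\log n).\qquad∎$$

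**Remark 4.4.** Give each constraint of an instance to a different agent, and let all variables be shared. Only $O(n^2)$ agents are ever chosen as objectors. Hence, over a language with a Siggers polymorphism, every minimal unsatisfiable instance on $n$ variables has $O(n^2)$ constraints, whatever the arities.

### 4.3 Languages of Bounded Width

**Theorem 4.5.** *If $\Gamma$ has bounded width, then $\mathrm{DCSP}(\Gamma)$ has a deterministic protocol of cost $O(n\log^2n)$.*

Pass to the core, and now regard $D$ as the algebra of all its idempotent polymorphisms. Given relations $P_j\subseteq D^n$, a *move* is a triple $(j,x,y)$, where $x$ and $y$ are shared variables. It sends $S\subseteq D$ to
$$S+(j,x,y)=\{r_y:r\in P_j,\ r_x\in S\}.$$
A *walk* is a sequence of moves, each starting at the variable where the previous one ends. We write $p+q$ for concatenation and $\ell p$ for repetition.

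**Theorem 4.6** (Kozik [19]; see also [10]). *Let $D$ be as above, let $A_x\le D$, and let $P_j\le_{sd}\prod_xA_x$ for each $j$. Suppose that for every $x$ and all closed walks $p,q$ at $x$ there is $\ell\ge0$ such that*
$$a\in\{a\}+\ell(p+q)+p\quad\text{for all }a\in A_x.\tag{2}$$
*Then $\bigcap_jP_j\ne\emptyset$.*

*Proof of Theorem 4.5.* A *literal* is a pair $(x,S)$ with $x$ shared and $S\subseteq D$. A tuple $r$ satisfies it if $r_x\in S$. There are $M=n2^{|D|}$ literals.

The agents maintain a public quasi-order $\preceq$ on literals. A tuple *respects* $\preceq$ if, whenever it satisfies $\lambda$ and $\lambda\preceq\lambda'$, it also satisfies $\lambda'$. The invariant is that every tuple of $\bigcap_jR_j$ respects $\preceq$. Initially, $\preceq$ consists of the pairs $(x,S)\preceq(x,S')$ with $S\subseteq S'$. Let $R'_j$ be the set of tuples of $R_j$ that respect the current quasi-order.

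Let $\Pi$ be the poset of equivalence classes $[\lambda]$ of $\preceq$. Its *order polytope* is the set of monotone maps $\Pi\to[0,1]$. The volume of this polytope is the number of linear extensions of $\Pi$ divided by $|\Pi|!$ [21]. Sort the classes by their coordinates in the centroid of the polytope, breaking ties by a fixed rule. The centroid is an interior point, so this gives a linear extension $<$ of $\Pi$.

Agent $j$ objects if $R'_j$ is empty, in which case it announces that there is no solution. It also objects if there are literals with $[\lambda']<[\lambda]$ such that every tuple of $R'_j$ satisfying $\lambda$ satisfies $\lambda'$. In this case it announces the pair, using $O(\log n)$ bits. Everyone then adds $\lambda\preceq\lambda'$ and takes the transitive closure. This preserves the invariant. If nobody objects, the agents accept.

**Claim 1.** *There are $O(n\log n)$ iterations.*

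Suppose that $\lambda'\preceq\lambda$ held before the announcement. Then an interval of $\Pi$ merges into one class, which happens at most $M$ times. The number of linear extensions does not increase, since expanding the merged class in a fixed order maps the new extensions injectively to old ones.

Otherwise $[\lambda]$ and $[\lambda']$ were incomparable, and the classes do not change. The halfspace $z_{[\lambda']}\le z_{[\lambda]}$ contains the centroid. By Grünbaum's theorem [16], it contains at least a $1/e$ fraction of the volume. The announcement discards this part, so it multiplies the number of linear extensions by at most $1-1/e$. That number starts at no more than $M!$, and the claim follows.

**Claim 2.** *If nobody objects, then $\bigcap_jR_j\neq\emptyset$.*

All the $R'_j$ are nonempty, and we use two facts about them.

(i) If every tuple of $R'_j$ satisfying $\lambda$ satisfies $\lambda'$, then $[\lambda]\le[\lambda']$.

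(ii) Every tuple of every $R'_j$ gives the same truth value to literals in the same class.

Let $S$ be the projection of $R'_j$ onto $x$. By (i), $[(x,D)]\le[(x,S)]$. Since also $(x,S)\preceq(x,D)$, the two classes coincide. By (ii), every $R'_{j'}$ then projects into $S$. So all the $R'_j$ have the same projection $D_x$ onto $x$.

Consider walks with respect to the relations $R'_j$. By (i), the class of the current literal never decreases when a set is propagated along a walk. Hence, if a set returns to itself along a closed walk, all the literals met on the way lie in one class.

Let $p,q$ be closed walks at $x$, and let $a\in D_x$. The sets $S_k=\{a\}+k(p+q)$ are nonempty, and $S_k=S_{k'}=:S$ for some $k<k'$. Then $(x,S)$, $(x,S+p)$ and $(x,S+p+q)$ lie in one class. The three sets are subsets of $D_x$, so by (ii) they are equal.

It follows that $S$ returns to itself along $k(p+q)$, so the literals met along this walk lie in one class. By the definition of $S_k$, some sequence of tuples along the walk leads from the value $a$ to a value in $S$. The last literal is thus true. Working backwards with (ii), so is the first, that is, $a\in S$. Therefore $a\in S=\{a\}+\ell(p+q)+p$ for all $\ell\ge k$. One large $\ell$ serves for all $a\in D_x$.

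Finally, put $A_x=\mathrm{Sg}(D_x)$ and $P_j=\mathrm{Sg}(R'_j)\subseteq R_j$. Each $P_j$ is subdirect in $\prod_xA_x$. With respect to the $P_j$, the pairs of values joined by the walk $\ell(p+q)+p$ form a subuniverse of $A_x^2$. It contains $(a,a)$ for all $a\in D_x$, hence for all $a\in A_x$. So (2) holds, and Theorem 4.6 proves the claim.

Claim 2 and the invariant give correctness, and Claim 1 gives the cost. ∎

This completes the proof of Theorem 4.1.

### 4.4 The CONGEST Model

We return to the networks of [14]. Every variable and every constraint is a node, and each constraint is adjacent to the variables in its scope. This *factor graph* is assumed to be connected. In the CONGEST model, nodes have identifiers and each channel carries $O(\log N)$ bits per round, where $N$ is a known bound on the number of nodes.

A graph has *vertex integrity at most $w$* if deleting at most $w$ nodes leaves components with at most $w$ nodes each. We assume that $w$ is known. Such a graph has diameter $O(w^2)$, so distance is no obstacle when $w$ is small.

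**Corollary 4.7.** *Consider the CONGEST model on factor graphs of vertex integrity at most $w$.*

*(a) If $\Gamma$ has a Siggers polymorphism, then satisfiability can be decided, and a solution found, in $O(w^4)$ rounds.*

*(b) Suppose that $\Gamma$ has no Siggers polymorphism and contains the binary relations $=$ and $D^2$. Then every randomised algorithm needs $\Omega(N/\log^3N)$ rounds, even for $w=O(\log N)$.*

*Proof.* (a) Let $X$ be a set of nodes witnessing the vertex integrity. Call a variable *heavy* if its degree is at least $2w$. All heavy variables lie in $X$, so there are at most $w$ of them. After deleting them, all degrees are $O(w)$. Each remaining component consists of at most $w$ nodes of $X$ and $O(w^2)$ components of the graph without $X$. It therefore has $O(w^3)$ nodes.

In $O(w^3)$ rounds each component gathers its constraints at one node, the heavy variables are numbered, and a breadth-first spanning tree is built. Now run the protocol of Theorem 4.3 with the heavy variables shared. It has $O(w^2)$ iterations, each taking $O(w^2)$ rounds plus the length of its message. The messages have total length $O(w^2\log w)$.

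(b) Given subsets of $\{0,1\}^t$, Alice and Bob build the formulas of Section 4.1, each on a separate copy of the $t$ Boolean variables. They translate them into $\Gamma$ through the pp-construction, keeping equalities as constraints. Each adds a hub variable, joined to all of that party's other variables by the relation $D^2$. The two copies are then linked by $kt$ equality constraints.

The resulting factor graph is connected and has at most $N=\Theta(t2^t)$ nodes. Deleting the two copies and the two hubs leaves components with $O(t)$ nodes. The instance is satisfiable exactly when the subsets intersect. Only $kt$ channels cross between the two sides. So an algorithm with $T$ rounds decides set intersection with $O(Tt^2)$ bits. Hence $T=\Omega(2^t/t^2)=\Omega(N/\log^3N)$. ∎

Adding $=$ and $D^2$ to a language does not change its polymorphisms. For languages containing them, on networks with $w=\Theta(\log N)$, the round complexity is therefore either polylogarithmic or almost linear.

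## 5 Conclusion

The communication needed for a distributed CSP is near-linear, near-quadratic or exponential in the number of shared variables. The two thresholds are bounded width and the existence of a Siggers polymorphism.

Several questions remain. We do not know the exact logarithmic factors, and in particular whether the second case is $\Theta(n^2)$. Our near-linear protocol only decides satisfiability. For finding a solution in the bounded width case, the best bound we prove is that of Theorem 4.3. Finally, our agents may use a great deal of time. It would be interesting to attain the same communication with local computation polynomial in the size of each agent's instance.

## A Proofs from Section 3

A relation $R\le_{sd}A\times B$ is *linked* if it is connected as a bipartite graph. The transitive closure of $R^{-1}\circ R$ is a congruence of $B$. So if $B$ is simple and $R$ has a fork, then $R$ is linked. We start with a known refinement of the Absorption Theorem [2, 24, 1].

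**Lemma A.1.** *If $A$ and $B$ are absorption-free and $R\le_{sd}A\times B$ is linked, then $R=A\times B$.*

*Proof.* By Theorem 2.2(c), a subdirect relation between absorption-free algebras is full as soon as its left centre is nonempty.

First suppose that any two elements of $B$ have a common neighbour. Assume that any $k\ge2$ elements do, and fix $b_1,\dots,b_{k-1}$. The pairs $(b,b')$ such that $b_1,\dots,b_{k-1},b,b'$ have a common neighbour form a subdirect subuniverse of $B^2$. Its left centre contains $b_1$, so it is full. Hence any $k+1$ elements have a common neighbour. By induction, $R$ has a nonempty left centre and is full.

In general, let $\rho=R^{-1}\circ R$. Some power $\rho^{2^k}$ is $B^2$. Applying the first case in turn to $\rho^{2^{k-1}},\dots,\rho^2,\rho$, and finally to $R$, shows that each is full. ∎

*Proof of Lemma 3.2.* For $B\le P$ let
$$\rho_B=\{(q,q'):(p,q),(p,q')\in R\text{ for some }p\in B\}.$$
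We show that $\rho_B=Q^2$ for every stable $B$. The case $B=\{p\}$ is the lemma.

The relation $\rho_P$ is reflexive and has a fork. So it is linked, and full by Lemma A.1. Now suppose that $\rho_B=Q^2$, and let $C$ be a step of $B$.

If $C$ is absorbing, then $\rho_C$ is absorbing in the absorption-free algebra $Q^2$, so $\rho_C=Q^2$.

Otherwise $C$ is a fibre of a surjective homomorphism $g:B\to Q'$ with $Q'$ elementary. The relation $\{(g(p),q):p\in B,\ (p,q)\in R\}$ is subdirect in $Q'\times Q$ and has a fork, so it is full. Consequently
$$\{(g(p),(q,q')):p\in B,\ (p,q),(p,q')\in R\}\le_{sd}Q'\times Q^2$$
contains $Q'\times\{(q,q)\}$ for every $q$. It is therefore linked, and full by Lemma A.1. This gives $\rho_C=Q^2$. ∎

*Proof of Proposition 3.3.* (a) An algebra with at least two elements has a step. Indeed, if it is absorption-free, then its quotient by a maximal congruence is elementary. Preimages of steps under surjective homomorphisms are steps. Both claims follow.

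(b) We first show that if $F$ is stable in $A$ and $g:A\to Q$ is a surjective homomorphism with $Q$ elementary, then
$$g(F)\text{ is }Q\text{ or a singleton.}\tag{3}$$
Argue along the steps leading to $F$. Let $C$ be a step of $B$, where $g(B)=Q$. If $C$ is absorbing, then $g(C)=Q$. Otherwise $C$ is a fibre of some $g':B\to Q'$ with $Q'$ elementary. If the relation $\{(g'(b),g(b)):b\in B\}$ has no fork, then $g(C)$ is a singleton. If it has a fork, then it is full and $g(C)=Q$. This proves (3).

Call $C$ a *weak step* of $B$ if it is a step of $B$ or equals $B$. By (3), and because absorption restricts to subalgebras, the following holds. If two weak steps of $B$ intersect, then their intersection is a weak step of each of them.

Let $A=F_0,F_1,\dots,F$ and $A=F'_0,F'_1,\dots,F'$ be sequences of steps, and put $E_{i,j}=F_i\cap F'_j$. These sets are nonempty. By induction on $i+j$, both $E_{i+1,j}$ and $E_{i,j+1}$ are weak steps of $E_{i,j}$. In particular $F\cap F'$ is stable in $F$.

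(c) Let $h:A\to A'$ be surjective. By (a), every stable element of $A'$ has a stable preimage. For the converse, let $a\in\mathrm{st}(A)$ and use induction on $|A|$. We may assume that $|A'|\ge2$. Let $C$ be the first step on the way to $\{a\}$. If $h(C)=A'$, apply the induction hypothesis to $C$.

Otherwise it suffices to find a step $C'$ of $A'$ containing $h(a)$. Indeed, $a$ is then stable in the proper subalgebra $h^{-1}(C')$ by (a) and (b). So $h(a)\in\mathrm{st}(C')\subseteq\mathrm{st}(A')$ by induction.

If $C$ is absorbing, take $C'=h(C)$. Otherwise $C$ is a fibre of some $g:A\to Q$ with $Q$ elementary. Let
$$R=\{(h(b),g(b)):b\in A\}\le_{sd}A'\times Q.$$
If $R$ has no fork, then $g$ factors through $h$, and $C'=h(C)$ is a block step. If $R$ has a fork, then so does $\{(b,q):(h(b),q)\in R\}\le_{sd}A\times Q$. By Lemma 3.2, $h(a)$ lies in the left centre of $R$. This centre is absorbing by Theorem 2.2(c). It is proper because it is contained in $h(C)$. Take it as $C'$.

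(d) One inclusion follows by applying (c) to the projections. Conversely, if all entries of $r\in R$ are stable, then $\{r\}$ is an intersection of preimages of stable singletons. It is stable by (a) and (b).

(e) By (b) and induction on $k$, it suffices to treat two stable subuniverses $F$ and $F'$. Let $G$ be the absorbing subuniverse, and use the sets $E_{i,j}$ from (b). By assumption $G$ meets every $E_{i,0}$ and every $E_{0,j}$. So it is enough to show that, if $G$ meets $C=E_{i+1,j}$ and $C'=E_{i,j+1}$, then it meets $C\cap C'$. This is clear if $C$ or $C'$ equals $E_{i,j}$.

Suppose that both are absorbing in $E_{i,j}$. Take the term $m$ of Theorem 2.2(b) for the algebra $E_{i,j}$. Choose $x\in G\cap C$, $y\in G\cap C'$ and $z\in C\cap C'$. Then $m(x,y,z)\in G\cap C\cap C'$.

Otherwise one of them, say $C$, is a fibre of a surjective homomorphism $g$ from $E_{i,j}$ onto an elementary algebra. By (3), $g(C')$ is absorption-free. Since $G\cap C'$ is absorbing in $C'$, we get $g(G\cap C')=g(C')$. This set contains the point $g(C)$, so $G\cap C'$ meets $C$. ∎

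*Proof of Lemma 3.4.* Every element of a power $Q^l$ is stable, since fixing one coordinate at a time gives block steps. By Lemma 3.2, a subdirect relation in $Q^l\times Q$ with a fork is therefore full.

Choose surjective homomorphisms $h_1,\dots,h_k:Y\to Q$ greedily, so that none factors through the tuple of its predecessors and every surjective homomorphism factors through $(h_1,\dots,h_k)$. By the observation above and induction, $(h_1,\dots,h_k)$ maps $Y$ onto $Q^k$. Hence $|Q|^k\le|Y|$.

Next, take the $|Q|$ constant tuples of $Q^k$ and, for each $l\le k$, one tuple that differs from a constant tuple exactly at coordinate $l$. By the same observation and induction on $l$, the subalgebra they generate projects onto $Q^l$ for every $l$. So these tuples generate $Q^k$. A homomorphism $Q^k\to Q$ is determined by its values on them. There are thus at most $|Q|^{|Q|+k}\le|Q|^{|Q|}\,|Y|$ such homomorphisms. ∎
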